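\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Galois groups of second-order $q$-difference equations]{A short computation of the differential Galois group of a second-order $q$-difference equation}
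\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arreche and Zhang gave an algorithm for the differential Galois group of a second-order linear $q$-difference equation over $\Qbar(x)$. We give a simpler proof of their result, with a simpler algorithm. The differential Galois group always contains the derived subgroup of its Zariski closure, and the quotient is read off from first-order equations by partial fractions. The analytic theorem of Sch\"afke and Singer, on which the earlier proof rests, is replaced by a dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

Fix $q\in\Qbar^\times$, not a root of unity, and rational functions $a,b\in\Qbar(x)$ with $b\neq0$. The equation
\begin{equation}\label{eq}
y(q^2x)+a(x)y(qx)+b(x)y(x)=0
\end{equation}
has two Galois groups. The algebraic group $H$ of \cite{vdPS} describes the polynomial relations among its solutions. The Zariski-dense subgroup $G\subseteq H$ of \cite{HS}, called the differential Galois group, describes the relations that also involve derivatives. Hendriks \cite{Hen} computed $H$ after adjoining all roots of $x$ to the base field. Following the treatment of the shift operator in \cite{Arr}, Arreche and Zhang \cite{AZ} showed how to compute defining equations for both $H$ and $G$ without adjoining these roots. They deduced that the unipotent radical of $G$ can take only three forms. We reprove these results as Theorem~\ref{main} and Corollary~\ref{radical}.

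The proof in \cite{AZ} descends from Hendriks' base field through fiber products of Galois groups, and it uses two Riccati equations and the classification of the algebraic subgroups of $\GL_2$. Its deepest ingredient is the theorem of Sch\"afke and Singer \cite{SS} on compatible differential and $q$-difference systems, whose proof uses formal solutions at singular points, analytic continuation, and monodromy. That theorem enters chiefly through \cite[Thm.~5.2]{AS}, where it is combined with Cassidy's description of the dense subgroups of simple groups. The related criteria of \cite{DHR} rest on an analytic theorem of Ramis.

None of these results is used here. We show that $G\supseteq[H,H]$, so that only a commutative quotient has to be computed, and a single proposition on first-order equations computes it in every case. Three simplifications make the proof short.
\begin{itemize}
\item Partial fractions are written in a basis adapted to the derivation. Differential relations then become linear equations over a polynomial ring.
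\item In place of \cite{SS} we need only a common eigenvector for a $q$-difference operator and a connection that commute. We find it by counting dimensions.
\item Imprimitivity is detected by three linear systems over $\Qbar(x)$, so no root of $x$ is ever adjoined.
\end{itemize}
Besides textbook facts on linear algebraic groups, we assume only the foundations in \S\ref{prelim-sec} and, for effectivity, the three standard procedures in \S\ref{algorithm-sec}. Ideas taken from earlier work are credited where they appear. In one imprimitive subcase our answer corrects the one in the arXiv version of \cite{AZ}; see \S\ref{ex-imprimitive}.

The paper is arranged as follows. After the preliminaries in \S\ref{prelim-sec}, we treat first-order equations in \S\ref{order1-sec} and state the main theorem in \S\ref{algorithm-sec}. The reducible cases are proved in \S\ref{reducible-sec}. The common eigenvector is constructed in \S\ref{integrable-sec}, and is applied to imprimitive groups in \S\ref{imprimitive-sec} and to primitive groups in \S\ref{primitive-sec}. Two examples appear in \S\ref{examples-sec}.

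\section{Preliminaries on the Galois theory of difference equations}\label{prelim-sec}

Let $C_0$ be any algebraically closed field of characteristic zero, and let $q\in C_0^\times$ not be a root of unity. Let $(C,\delta)$ be a differentially closed field whose field of constants is $C_0$. Put $k_0=C_0(x)$ and $k=C(x)$. Extend $\delta$ to $k$ by $\delta(x)=x$, and let $\sigma$ be the $C$-automorphism of $k$ with $\sigma(x)=qx$. For $a,b\in k_0$ with $b\neq0$, equation \eqref{eq} corresponds to the system
\[
\sigma(Y)=AY,\qquad A=\begin{pmatrix}0&1\\-b&-a\end{pmatrix}.
\]
A subgroup of $\GL_n(C)$ is \emph{$\delta$-closed} if it is defined by finitely many differential polynomial equations. We write $\Gm=C^\times$ and $\Ga=C$, and use the following facts.

\begin{enumerate}
\item[(F1)] There is a Picard--Vessiot ring $R\supseteq k$, with commuting extensions of $\sigma$ and $\delta$, and a matrix $Z\in\GL_2(R)$ with $\sigma(Z)=AZ$. The group $G$ of $k$-automorphisms of $R$ commuting with $\sigma$ and $\delta$ is identified with a $\delta$-closed subgroup of $\GL_2(C)$ by $\gamma\mapsto g$, where $\gamma(Z)=Zg$. One has $R^\sigma=C$ and $R^G=k$ \cite[Prop.~2.4, Thms.~2.6 and 2.7]{HS}.
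\item[(F2)] The ring $S=k[Z,1/\det Z]$ is $\sigma$-simple, and $G$ is Zariski-dense in the group $H$ of $k$-automorphisms of $S$ commuting with $\sigma$ \cite[Prop.~2.8]{HS}. It is the coordinate ring of an $H$-torsor over $k$ \cite[Thm.~1.13]{vdPS}. The group $H$ is obtained from the difference Galois group over $k_0$ by extending scalars \cite[Cor.~2.5]{CHS}.
\item[(F3)] A homomorphism of algebraic groups over $C$ maps $\delta$-closed subgroups onto $\delta$-closed subgroups \cite[Prop.~7]{Cas}.
\end{enumerate}

Throughout, $g$ denotes the matrix of $\gamma\in G$. Note that $\sigma(\det Z)=b\det Z$ and $\gamma(\det Z)=\det g\det Z$. The solutions of \eqref{eq} in $R$ form a $C$-plane $V\subseteq S$, with the first row of $Z$ as a basis.

By (F2), no proper nonzero ideal of $S$ is stable under $\sigma$, or under $H$. Hence \emph{a nonzero $y\in S$ is a unit whenever $\sigma(y)\in ky$ or the line $Cy$ is $G$-stable}. In particular, the solutions in $S$ of an equation $\sigma(y)=uy$ with $u\in k$ are proportional over $C$.

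Finally, a finite system of $\sigma$-polynomial equations and inequations over $k_0$ that is solvable in $k$ is solvable in $k_0$. This is the Nullstellensatz, applied to the coefficients of the numerators and denominators of a solution. We refer to it as \emph{descent}.

\section{Relations among solutions of first-order equations}\label{order1-sec}

Fix a set $\mathcal B$ of representatives for $C^\times/q^\ZZ$. Sums and products over $\beta$ are finite and range over $\mathcal B$. For any $\beta\in C_0^\times$ put
\[
\rho_\beta=\frac{\delta(x-\beta)}{x-\beta}=\frac{x}{x-\beta}.
\]
We write $C[\delta]$ for the ring of linear differential operators over $C$, which has no zero divisors. The next lemma is the classical reduction of rational functions (compare \cite{CS,HS}), expressed in terms of the $\rho_\beta$.

\begin{lem}\label{normal}
Let $e\in C_0^\times$, with $e=1$ or $e\notin q^\ZZ$.
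\begin{enumerate}
\item[(a)] Every $u\in k^\times$ can be written as
\[
u=\lambda x^n\prod_\beta(x-\beta)^{n_\beta}\cdot\frac{\sigma(h)}{h},\qquad \lambda\in C^\times,\quad n,n_\beta\in\ZZ,\quad h\in k^\times,
\]
with all factors and $h$ in $k_0$ if $u\in k_0$. It has the form $\sigma(p)/p$ if and only if $n$ and all $n_\beta$ vanish and $\lambda\in q^\ZZ$.
\item[(b)] Every $f\in k_0$ can be written as
\[
f=c+\sum_\beta F_\beta(\rho_\beta)+e\sigma(h)-h,\qquad c\in C_0,\quad F_\beta\in C_0[\delta],\quad h\in k_0,
\]
with $c=0$ if $e\neq1$.
\item[(c)] If $c+\sum_\beta F_\beta(\rho_\beta)\in(e\sigma-1)k$, with $c\in C$ and $F_\beta\in C[\delta]$, then every $F_\beta$ is zero. If $e=1$, then also $c=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The expression in (a) comes from factoring $u$ and using $\sigma(x-q\beta)=q(x-\beta)$. The only pole of $\delta^j(\rho_\beta)$ is $\beta$, and its order is $j+1$. So these functions, together with the $x^n$ for $n\in\ZZ$, form a basis of $k_0$. Now (b) follows from $\sigma(\rho_{q\beta})=\rho_\beta$ and $(e\sigma-1)x^n=(eq^n-1)x^n$.

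Suppose $p\in k$ has a pole in an orbit $q^\ZZ\beta$, and let $q^i\beta$ and $q^j\beta$ be the first and last of its poles there. Then $e\sigma(p)-p$ has poles at the two points $q^{i-1}\beta$ and $q^j\beta$. The function in (c) has at most one pole in each orbit. So if it equals $e\sigma(p)-p$, then $p$ is a Laurent polynomial, and (c) follows. The same argument with zeros and poles shows that $\sigma(p)/p=\lambda x^n\prod(x-\beta)^{n_\beta}$ forces $p$ to be a monomial. This completes (a).
\end{proof}

The following description goes back to Cassidy \cite{Cas}.

\begin{lem}\label{subgroups}
Every $\delta$-closed subgroup of $\Gm^\ell\times\Ga$, with coordinates $(\alpha_1,\dots,\alpha_\ell,\xi)$, is defined by equations of the two forms
\begin{gather}
\alpha_1^{m_1}\cdots\alpha_\ell^{m_\ell}=1\qquad(m_i\in\ZZ),\label{monomial}\\
\sum_iL_i(\delta\alpha_i/\alpha_i)+L(\xi)=0\qquad(L_i,L\in C[\delta]).\label{linear}
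\end{gather}
\end{lem}

\begin{proof}
For large $r$, the defining equations of the subgroup are polynomials in the $\alpha_i$, $\delta^j(\delta\alpha_i/\alpha_i)$ and $\delta^j\xi$ with $j\le r$. These functions define a homomorphism to some $\Gm^\ell\times\Ga^N$, and the subgroup is the preimage of the Zariski closure of its image. By Jordan decomposition, that closure is the product of an algebraic subgroup of $\Gm^\ell$ and a linear subspace of $\Ga^N$.
\end{proof}

\begin{defn}\label{gamma-def}
Let $u_1,\dots,u_\ell\in k_0^\times$ and $f\in k_0$. Take the data $\lambda_i,n_i,n_{i\beta}$ of $u_i$ from Lemma~\ref{normal}(a), and the data $c,F_\beta$ of $f$ from Lemma~\ref{normal}(b) with $e=1$. The group $\Gamma(u_1,\dots,u_\ell;f)\subseteq\Gm^\ell\times\Ga$ is defined by those equations \eqref{monomial} for which
\begin{equation}\label{monomial-cond}
\sum_im_in_{i\beta}=0\ \text{ for all }\beta,\qquad\sum_im_in_i=0,\qquad\prod_i\lambda_i^{m_i}\in q^\ZZ,
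\end{equation}
and those equations \eqref{linear}, with $L_i,L\in C_0[\delta]$, for which
\begin{equation}\label{linear-cond}
\sum_in_{i\beta}L_i+LF_\beta=0\ \text{ for all }\beta,\qquad\sum_in_iL_i(1)+cL(1)=0.
\end{equation}
When $f=0$ these force $\xi=0$, and we write $\Gamma(u_1,\dots,u_\ell)\subseteq\Gm^\ell$.
\end{defn}

\begin{prop}\label{abelian}
Let $y_i\in S^\times$ and $z\in S$ satisfy $\sigma(y_i)=u_iy_i$ and $\sigma(z)=z+f$. Map $G$ to $\Gm^\ell\times\Ga$ by $\gamma(y_i)=\alpha_iy_i$ and $\gamma(z)=z+\xi$. Then the image is $\Gamma(u_1,\dots,u_\ell;f)$, and \eqref{monomial} holds on it exactly when \eqref{monomial-cond} holds.
\end{prop}

\begin{proof}
By (F3) and Lemma~\ref{subgroups}, it suffices to find the equations \eqref{monomial} and \eqref{linear} that hold on the image. We use $R^G=k$ and $R^\sigma=C$.

Equation \eqref{monomial} holds if and only if $\prod y_i^{m_i}\in k$, that is, $\prod u_i^{m_i}$ has the form $\sigma(p)/p$. By Lemma~\ref{normal}(a), this is \eqref{monomial-cond}.

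Equation \eqref{linear} holds if and only if $\sum L_i(\delta y_i/y_i)+L(z)\in k$, that is,
\[
\sum_iL_i(\delta u_i/u_i)+L(f)\in(\sigma-1)k.
\]
Taking logarithmic derivatives in Lemma~\ref{normal}(a) gives
\begin{equation}\label{dlog}
\delta u_i/u_i\in n_i+\sum_\beta n_{i\beta}\rho_\beta+(\sigma-1)k,
\end{equation}
so by Lemma~\ref{normal}(c) the condition is \eqref{linear-cond}. This is a linear system over $C_0$ in the coefficients of the operators, so its solutions over $C_0$ span its solutions over $C$.
\end{proof}

\begin{rem}\label{explicit}
We need \eqref{linear-cond} in two situations, and in both it is solved by inspection.

Suppose $f=0$, and let $M\subseteq\ZZ^\ell$ be the lattice on which all the sums $\sum_im_in_{i\beta}$ vanish. Comparing coefficients of powers of $\delta$ shows that the equations \eqref{linear} reduce to $\delta(\sum m_i\,\delta\alpha_i/\alpha_i)=0$ for $m\in M$, and $\sum m_i\,\delta\alpha_i/\alpha_i=0$ for those $m\in M$ with $\sum m_in_i=0$.

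Suppose $\ell=1$. A solution with $L\neq0$ can exist only if there is $\mathcal L\in C_0[\delta]$ with $F_\beta=n_\beta\mathcal L$ for all $\beta$. This leaves three possibilities.
\begin{enumerate}
\item[(a)] There is no such $\mathcal L$. Then $\Gamma(u;f)=\Gamma(u)\times\Ga$.
\item[(b)] There is such an $\mathcal L$, and some $n_\beta\neq0$. Put $\xi'=\xi-\mathcal L(\delta\alpha/\alpha)$. The equations \eqref{linear} reduce to $\xi'=0$ if $c=n\mathcal L(1)$, and to $\delta\xi'=0$ otherwise.
\item[(c)] All $n_\beta$ and $F_\beta$ vanish. The equations \eqref{linear} reduce to $\delta\xi=0$, $\delta(\delta\alpha/\alpha)=0$, and $\mu\,\delta\alpha/\alpha+\nu\xi=0$ for those $\mu,\nu\in C_0$ with $\mu n+\nu c=0$.
\end{enumerate}
\end{rem}

The last lemma of this section will serve for both triangular and imprimitive groups. It streamlines the arguments of \cite[\S3.1]{HS} and \cite[Prop.~6.2]{AZ}; the ideas of the latter are credited there to Singer.

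\begin{lem}\label{affine}
Let $w\in R^\times\smallsetminus k$ and $z\in R$ satisfy $\sigma(w)=uw$ and $\sigma(z)=z+fw$, with $u,f\in k_0$. Write
\[
\gamma(w)=c_\gamma w,\qquad\gamma(z)=c_\gamma z+\xi_\gamma\qquad(c_\gamma,\xi_\gamma\in C).
\]
If a nonzero $L\in C[\delta]$ annihilates $\xi_\kappa$ for all $\kappa\in[G,G]$, then $z\in kw+C$.
\end{lem}

\begin{proof}
Since $w\notin k$, some $c_{\gamma_0}\neq1$. Adding an element of $C$ to $z$, which does not change the $\xi_\kappa$, we may assume $\xi_{\gamma_0}=0$. The $C_0$-span $W$ of the $\xi_\kappa$ lies in $\ker L$, so it is finite-dimensional. From $\xi_{\gamma\gamma'}=c_{\gamma'}\xi_\gamma+\xi_{\gamma'}$ we obtain
\[
\xi_{\gamma^{-1}\kappa\gamma}=c_\gamma\xi_\kappa,\qquad
\xi_{\gamma^{-1}\gamma_0^{-1}\gamma\gamma_0}=(c_{\gamma_0}-1)\xi_\gamma .
\]
Thus $c_\gamma W\subseteq W$ and $\xi_\gamma\in W$ for all $\gamma\in G$. If $W=0$, then $z/w\in k$ and we are done. Otherwise each $c_\gamma$ is algebraic over $C_0$, hence lies in $C_0$. Then $\delta(w)/w$ and $L(z)/w$ are $G$-invariant, so they lie in $k$.

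In particular $\delta u/u=(\sigma-1)(\delta w/w)\in(\sigma-1)k$. By \eqref{dlog} and Lemma~\ref{normal}, we have $u=e\sigma(h)/h$ with $e\in C_0^\times$ and $h\in k_0^\times$. Replacing $(w,f)$ by $(w/h,fh)$, we may assume $\sigma(w)=ew$. Then $e\notin q^\ZZ$, because $w\notin k$, and $\delta(w)/w\in R^\sigma=C$. Hence $\tilde L=w^{-1}\circ L\circ w$ is a nonzero element of $C[\delta]$. Applying $L$ to $\sigma(z)-z=fw$ gives
\[
\tilde L(f)=(e\sigma-1)\bigl(L(z)/w\bigr).
\]
Write $f=\sum F_\beta(\rho_\beta)+e\sigma(p)-p$ as in Lemma~\ref{normal}(b). Part (c) of that lemma gives $\tilde LF_\beta=0$, so every $F_\beta$ is zero. Therefore $z-pw\in R^\sigma=C$.
\end{proof}

\section{The algorithm}\label{algorithm-sec}

The cases are separated by the Riccati equation
\begin{equation}\label{riccati}
u\sigma(u)+au+b=0
\end{equation}
and by the set $E$ of those $e\in\{-1,\sqrt q,-\sqrt q\}$ for which the linear system
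\begin{equation}\label{twist}
\sigma(P)A=eAP
\end{equation}
has a nonzero solution $P\in\fgl_2(k_0)$. Put $J_1=\sm{1}{0}{0}{-1}$ and $J_2=\sm0110$. Let $N_i\subseteq\GL_2(C)$ be the group of all $g$ with $gJ_ig^{-1}=\pm J_i$, and denote the sign by $\epsilon_i(g)$. Thus $N_1$ consists of the diagonal and antidiagonal matrices, and $N_1\cap N_2=C^\times\cdot\{1,J_1,J_2,J_1J_2\}$.

\begin{thm}\label{main}
For a suitable choice of $Z$, the group $G$ is as follows.
\begin{enumerate}
\item If \eqref{riccati} has two distinct solutions $u_1,u_2\in k_0$, then
\[
G=\left\{\sm{\alpha_1}{0}{0}{\alpha_2}\ \middle|\ (\alpha_1,\alpha_2)\in\Gamma(u_1,u_2)\right\}.
\]
\item If \eqref{riccati} has exactly one solution $u\in k_0$, and $b/(u\sigma(u))=\sigma(f)/f$ for some $f\in k_0^\times$, then
\[
G=\left\{\alpha\sm{1}{\xi}{0}{1}\ \middle|\ (\alpha,\xi)\in\Gamma(u;f)\right\}.
\]
\item If \eqref{riccati} has exactly one solution $u\in k_0$ and there is no such $f$, then
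\[
G=\left\{\sm{\alpha_1}{\xi}{0}{\alpha_2}\ \middle|\ (\alpha_1,\alpha_2)\in\Gamma(u,b/u),\ \xi\in C\right\}.
\]
\item If \eqref{riccati} has no solution in $k_0$ and $E$ has two distinct elements $e_1,e_2$, then
\[
G=\{g\in N_1\cap N_2\mid(\det g,\epsilon_1(g),\epsilon_2(g))\in\Gamma(b,e_1,e_2)\}.
\]
\item If \eqref{riccati} has no solution in $k_0$ and $E=\{e\}$, then
\[
G=\{g\in N_1\mid(\det g,\epsilon_1(g))\in\Gamma(b,e)\}.
\]
\item If \eqref{riccati} has no solution in $k_0$ and $E=\emptyset$, then
\[
G=\{g\in\GL_2(C)\mid\det g\in\Gamma(b)\}.
\]
\end{enumerate}
The group $H$ is given by the same formulas, with the equations \eqref{linear} omitted from the definition of $\Gamma$. For $C_0=\Qbar$, defining equations of $G$ and $H$ can be computed from $a$, $b$ and $q$.
\end{thm}

The six formulas are proved in \S\S\ref{reducible-sec}--\ref{primitive-sec}. We first deduce the last two assertions from them.

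In each case $G$ is the full preimage of $\Gamma$ under a homomorphism of algebraic groups, so $H$ is the preimage of the Zariski closure of $\Gamma$. By Proposition~\ref{abelian}, the multiplicative part of this closure is defined by the equations \eqref{monomial} that satisfy \eqref{monomial-cond}. An additive part occurs only in case (2). There it is all of $\Ga$, because $G$ is not scalar (Lemma~\ref{lines} below).

For effectivity we use three known procedures over $\Qbar$. They find the rational solutions of \eqref{riccati} \cite{APP}, the rational solutions of a linear $q$-difference system \cite{Abr}, and a basis for the multiplicative relations among finitely many algebraic numbers \cite{Mas}. The third decides whether two points lie in the same $q^\ZZ$-orbit, so Lemma~\ref{normal} is effective and we can tell which case holds. It also gives a basis of the lattice \eqref{monomial-cond}, and Remark~\ref{explicit} supplies the remaining equations. The same algorithm works over any computable $C_0$ for which these procedures are available.

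\begin{cor}\label{radical}
The unipotent radical of $G$ is $\{0\}$, the additive group of $C_0$, or the additive group of $C$.
\end{cor}

\begin{proof}
It is trivial in cases (1) and (4)--(6), and it is $C$ in case (3). In case (2) it is the $C_0$-vector space $\{\xi\mid(1,\xi)\in\Gamma(u;f)\}$, which by Remark~\ref{explicit} equals $C$ or is contained in $C_0$.
\end{proof}

\section{Diagonalizable and reducible groups}\label{reducible-sec}

The role of the Riccati equation is well known \cite{Hen}.

\begin{lem}\label{lines}
The map $Cy\mapsto\sigma(y)/y$ is a bijection from the $G$-stable lines in $V$ to the solutions of \eqref{riccati} in $k$.
\end{lem}

\begin{proof}
If $Cy$ is stable, then $y$ is a unit, and $\sigma(y)/y$ is $G$-invariant and satisfies \eqref{riccati}. Conversely, if $u\in k$ satisfies \eqref{riccati}, then $\sigma^2+a\sigma+b=(\sigma-b/u)(\sigma-u)$. Each factor has a kernel of dimension at most one in $S$, and $\dim V=2$. So the kernel of $\sigma-u$ is a line in $V$, and it is $G$-stable.
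\end{proof}

By descent, $G$ has exactly one stable line in cases (2) and (3), and is irreducible in cases (4)--(6).

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)--(3)}]
In case (1), $V$ has a basis with $\sigma(y_i)=u_iy_i$, and Proposition~\ref{abelian} gives the result.

In cases (2) and (3), choose a basis $y_1,y_2$ of $V$ with $\sigma(y_1)=uy_1$. Put
\[
z=\frac{y_2}{y_1},\qquad w=\sigma(z)-z=\frac{\det Z}{uy_1^2},\qquad\text{so that}\quad\frac{\sigma(w)}{w}=\frac{b}{u\sigma(u)}.
\]
Every $g\in G$ has the form $\sm{\alpha_1}{\alpha_1\xi}{0}{\alpha_2}$, and then
\[
\gamma(w)=(\alpha_2/\alpha_1)w,\qquad\gamma(z)=(\alpha_2/\alpha_1)z+\xi.
\]
In case (2) we rescale $y_2$ so that $w=f$. Then $\alpha_1=\alpha_2$, and we apply Proposition~\ref{abelian} to $y_1$ and $z$.

In case (3) we have $w\notin k$. The unipotent matrices in $G$ form a $\delta$-closed subgroup of $\Ga$ containing $[G,G]$. If this subgroup were proper, Lemmas~\ref{subgroups} and~\ref{affine} would give $z-c\in kw$ for some $c\in C$. Then $y_2-cy_1\in kwy_1$ would span a second stable line. So $G$ contains every $\sm{1}{\xi}{0}{1}$, and we apply Proposition~\ref{abelian} to $y_1$ and $\det Z/y_1$.
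\end{proof}

\section{Integrable systems}\label{integrable-sec}

Let $\theta=x\,d/dx$ be the $C$-linear Euler derivation of $k$. It commutes with $\sigma$ and agrees with $\delta$ on $k_0$. The next statement also follows from \cite[Thm.~1]{SS}, but we prove it directly. Step~1 is an algebraic form of the observation in \cite{SS} that the nonzero finite singularities are apparent. Step~2 is the growth argument for the Burchnall--Chaundy theorem on commuting differential operators (see \cite{BC,CHIY}).

\begin{prop}\label{eigenvector}
Let $M\neq0$ be a finite-dimensional $k$-vector space. Let $\Sigma$ and $\nabla$ be commuting additive maps $M\to M$, with $\Sigma$ injective, such that
\[
\Sigma(fv)=\sigma(f)\Sigma v,\qquad\nabla(fv)=\theta(f)v+f\nabla v\qquad(f\in k,\ v\in M).
\]
Then $\Sigma$ and $\nabla$ have a common eigenvector with eigenvalues in $C$.
\end{prop}

\begin{proof}
\emph{Step 1: there is a basis in which $\Sigma$ and $\nabla$ have matrices over $\mathcal O=C[x,x^{-1}]$.}
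Identify $M$ with $k^n$ and write $\nabla=\theta+B$. The matrix of $\Sigma$ is invertible. For $\beta\in C^\times$, let $\mathcal O_\beta$ be the local ring at $\beta$. Let $\Lambda_\beta$ be the set of $v\in M$ for which the vectors $\nabla^jv$, $j\geq0$, have poles of bounded order at $\beta$. Then $\nabla\Lambda_\beta\subseteq\Lambda_\beta$, and $\Sigma\Lambda_{q\beta}=\Lambda_\beta$ because $\Sigma$ commutes with $\nabla$.

If $B$ is regular at $\beta$, then $\nabla$ preserves $\mathcal O_\beta^n$ and raises the order of any pole at $\beta$ by one, so $\Lambda_\beta=\mathcal O_\beta^n$. For arbitrary $\beta$, the matrix $B$ is regular at some $q^i\beta$, so $\Lambda_\beta=\Sigma^i(\mathcal O_{q^i\beta}^n)$ is the $\mathcal O_\beta$-span of a basis of $M$. Hence the $\mathcal O$-module $\Lambda=\bigcap_{\beta\in C^\times}\Lambda_\beta$ lies between $p\,\mathcal O^n$ and $p^{-1}\mathcal O^n$ for some polynomial $p\neq0$. It is therefore free of rank $n$, and it is stable under $\Sigma$ and $\nabla$. Any basis of $\Lambda$ will do.

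\emph{Step 2: $F(\Sigma,\nabla)v=0$ for some $v\neq0$ and some irreducible $F\in C[s,t]$.}
Let $C[s,t]$ act on $M$ by $s=\Sigma$ and $t=\nabla$. Let $v_0$ be a vector of the basis from Step~1, and let $d$ bound the absolute values of the exponents of $x$ in the two matrices. The $N^2$ vectors $s^it^jv_0$ with $0\le i,j<N$ involve only exponents in $[-2dN,2dN]$. So they lie in a $C$-space of dimension $n(4dN+1)$, and they are dependent for large $N$. Thus a nonzero polynomial kills $v_0$, and one of its irreducible factors $F$ kills a nonzero vector $v$.

\emph{Step 3: $v$ is also killed by a polynomial prime to $F$.}
Put $F_j(s,t)=F(q^{-j}s,t-j)$, so that $F_jx^j=x^jF$ as operators on $M$. We claim that $F\nmid F_j$ for $j\geq1$. Otherwise $F_j=\lambda F$ with $\lambda\in C$. Writing $F=\sum p_i(t)s^i$, we get $q^{-ij}p_i(t-j)=\lambda p_i(t)$. Since $q$ is not a root of unity, comparing leading coefficients shows that only one $p_i$ is nonzero. That $p_i$ is periodic, hence constant. Then $\Sigma^iv=0$, a contradiction.

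Choose $\tau\in\{s,t\}$ with $F\notin C[\tau]$. The vectors $v,\tau v,\dots,\tau^nv$ are dependent over $k$. Clearing denominators and dividing by a power of $x$, we obtain
\[
Q_0v+xQ_1v+\dots+x^mQ_mv=0,\qquad Q_j\in C[\tau],\quad Q_0\neq0.
\]
Apply $F_1\cdots F_m$. Since $F_jx^jQ_jv=x^jQ_jFv=0$, what remains is $F_1\cdots F_mQ_0v=0$, and $F$ divides none of these factors.

The quotient of $C[s,t]$ by two coprime polynomials is finite-dimensional. So $C[s,t]v$ is a nonzero finite-dimensional $C$-space, on which the commuting operators $\Sigma$ and $\nabla$ have a common eigenvector.
\end{proof}

\section{Irreducible and imprimitive groups}\label{imprimitive-sec}

In this section and the next, $G$ is irreducible, and a \emph{stable line} means a line $CJ\subseteq\fsl_2(C)$ that is stable under conjugation by $G$. Such a $J$ is invertible, since its kernel is $G$-stable. Write $gJg^{-1}=\epsilon(g)J$. Taking determinants gives $\epsilon^2=1$. By Schur's lemma, $\epsilon$ is nontrivial and determines the line.

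The next lemma is a form of the familiar criterion that an irreducible two-dimensional representation is imprimitive when it is isomorphic to a quadratic twist of itself. A related test for the shift operator appears in \cite{vHL}.

\begin{lem}\label{twists}
The stable lines are in bijection with $E$. If $CJ$ corresponds to $e$, and $P\neq0$ solves \eqref{twist}, then $Z^{-1}PZ=\eta J$ for a unit $\eta\in S$ with $\sigma(\eta)=e\eta$ and $\gamma(\eta)=\epsilon(g)\eta$.
\end{lem}

\begin{proof}
Suppose $0\neq P\in\fgl_2(k)$ solves \eqref{twist} for any $e\in C^\times$. All entries of $Z^{-1}PZ$ satisfy $\sigma(y)=ey$. Hence there are $\eta\in S^\times$ and $0\neq J\in\fgl_2(C)$ with
\begin{equation}\label{PJ}
Z^{-1}PZ=\eta J,\qquad\sigma(\eta)=e\eta,\qquad g^{-1}Jg=\frac{\gamma(\eta)}{\eta}J,
\end{equation}
where the last equality comes from applying $\gamma$ to the first. The character $\gamma(\eta)/\eta$ depends only on $e$. The numbers $\pm1,\pm\sqrt q$ are distinct modulo $q^\ZZ$, so the elements of $E$ give distinct nontrivial characters. In particular the corresponding matrices $J$ have trace zero and span distinct stable lines.

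Conversely, let $CJ$ be stable, and let $\eta$ be a nonzero entry of $ZJZ^{-1}$. Then $\gamma(\eta)=\epsilon(g)\eta$, so $\eta$ is a unit and both $\eta^2$ and $\sigma(\eta)/\eta$ lie in $k$. Apply Lemma~\ref{normal}(a) to $\sigma(\eta)/\eta$ and its square. After multiplying $\eta$ by an element of $k^\times$, we get $\sigma(\eta)=e\eta$ with $e\in\{\pm1,\pm\sqrt q\}$, and $e\neq1$ because $\epsilon\neq1$. The matrix $P=\eta ZJZ^{-1}$ is $G$-invariant and solves \eqref{twist}. So $e\in E$, by descent.
\end{proof}

Write $\equiv$ for equality modulo scalar matrices. The matrix $U=Z^{-1}\delta(Z)$ satisfies
\begin{equation}\label{U}
\gamma(U)=g^{-1}Ug+g^{-1}\delta(g),\qquad\sigma(U)=U+Z^{-1}A^{-1}\delta(A)Z.
\end{equation}

\begin{prop}\label{fixed}
Suppose some $X\in\fgl_2(C)$ satisfies $g^{-1}Xg+g^{-1}\delta(g)\equiv X$ for all $g\in G$. Then $|E|\geq2$.
\end{prop}

\begin{proof}
Let $B$ be the traceless part of $Z(U-X)Z^{-1}$. By \eqref{U} it is $G$-invariant, so $B\in\fsl_2(k)$. Since $\delta(A)=\theta(A)$, we also have $\sigma(B)\equiv ABA^{-1}+\theta(A)A^{-1}$. On $\fsl_2(k)$ define
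\[
\Sigma P=A^{-1}\sigma(P)A,\qquad\nabla P=\theta(P)-[B,P].
\]
These operators commute, since
\[
\nabla\Sigma P=A^{-1}\bigl(\sigma\theta(P)-[\theta(A)A^{-1}+ABA^{-1},\sigma(P)]\bigr)A=\Sigma\nabla P.
\]
By Proposition~\ref{eigenvector} they have a common eigenvector $P$. The identities
\[
\tr(\Sigma P\cdot\Sigma P')=\sigma\tr(PP'),\qquad\tr(\nabla P\cdot P')+\tr(P\cdot\nabla P')=\theta\tr(PP')
\]
show that the plane $\{P'\mid\tr(PP')=0\}$ is stable under both operators. So it too contains a common eigenvector $P'$. By \eqref{PJ}, the matrices $P$ and $P'$ give stable lines $CJ$ and $CJ'$ with $\tr(JJ')=0$. These lines are distinct, because $\tr(J^2)=-2\det J\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(4)}]
Let $CJ$ and $CJ'$ correspond to $e_1$ and $e_2$. Their characters differ, so $\tr(JJ')=0$, which for traceless $2\times2$ matrices means $JJ'=-J'J$. After scaling and a change of basis, $J=J_1$ and $J'=J_2$. Thus $G\subseteq N_1\cap N_2$. The kernel of $(\det,\epsilon_1,\epsilon_2)$ on $N_1\cap N_2$ is $\{\pm1\}$, and it lies in $G$ because $G$ is not commutative. Now apply Proposition~\ref{abelian} to $\det Z$ and the two units $\eta$ of Lemma~\ref{twists}.
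\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(5)}]
We may assume that the stable line is $CJ_1$, so $G\subseteq N_1$. Take $P\in\fgl_2(k_0)$ and $\eta$ as in Lemma~\ref{twists}. The kernel of $(\det,\epsilon_1)$ on $N_1$ is the torus $T$ of matrices $\sm{\alpha}{0}{0}{1/\alpha}$. By Proposition~\ref{abelian}, applied to $\det Z$ and $\eta$, it suffices to prove $T\subseteq G$.

Put $z=\tr(J_1U)$ and $\xi_\gamma=\tr(J_1g^{-1}\delta(g))$. By \eqref{U},
\begin{equation}\label{z}
\gamma(z)=\epsilon_1(g)z+\xi_\gamma,\qquad\sigma(z)=z+\tr\bigl(PA^{-1}\delta(A)\bigr)\eta^{-1}.
\end{equation}
Suppose $G\cap T\neq T$. On this group, which contains $[G,G]$, we have $\xi_\gamma=2\delta\alpha/\alpha$. By Lemma~\ref{subgroups}, these values are annihilated by a nonzero operator; note that $\alpha^m=1$ with $m\neq0$ implies $\delta\alpha=0$. Lemma~\ref{affine}, with $w=\eta^{-1}$, gives $z-c\in k\eta^{-1}$ for some $c\in C$. Hence $\epsilon_1(g)c+\xi_\gamma=c$ for all $g\in G$.

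Let $X=cJ_1/2$. The matrix $g^{-1}Xg+g^{-1}\delta(g)-X$ is diagonal, and its product with $J_1$ has trace $\epsilon_1(g)c+\xi_\gamma-c=0$. So it is scalar. Proposition~\ref{fixed} now contradicts $|E|=1$.
\end{proof}

\begin{rem}
The descriptions in \cite[\S7]{AZ} are recovered as follows. If $\Gamma(b)$ is infinite, Definition~\ref{gamma-def} imposes no condition on the signs, so $G$ is defined in $N_1\cap N_2$ or $N_1$ by $\det g\in\Gamma(b)$ alone. If $\Gamma(b)$ is finite in case (5), then $G=H$ is one of the groups called $D_m^\pm$ there. In case (4) one never has $\Gamma(b)\subseteq C_0^\times$. Otherwise $G\subseteq\GL_2(C_0)$, and Proposition~\ref{eigenvector} applies to $A^{-1}\sigma$ and $\theta-\delta(Z)Z^{-1}$ on $k^2$. As in \eqref{PJ}, an eigenvector would give a $G$-stable line in $C^2$.
\end{rem}

\section{Irreducible and primitive groups}\label{primitive-sec}

The last case could be deduced from Proposition~\ref{fixed} and Cassidy's theorem on dense subgroups of $\SL_2$ \cite[Prop.~42]{Cas}. We argue directly instead, using jets as in Buium's approach to Cassidy's results \cite{Bui}.

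\begin{proof}[Proof of Theorem~\ref{main}\textup{(6)}]
By Proposition~\ref{abelian}, applied to $\det Z$, it suffices to prove $\SL_2(C)\subseteq G$. There is no stable line, and by orthogonality for the trace form there is no stable plane. So $G$ acts irreducibly on $\mathfrak g=\fgl_2(C)/C\simeq\fsl_2(C)$.

Let $D_r=C[t]/(t^{r+1})$, and regard $\GL_2(D_r)$ as an algebraic group over $C$. The Taylor map $j_r(g)=\sum_{i\le r}\delta^i(g)t^i/i!$ is a homomorphism $\GL_2(C)\to\GL_2(D_r)$. Let $H_r$ be the Zariski closure of $j_r(G)$, and let $K_r=D_r^\times H_r$. Truncation maps $H_{r+1}$ onto $H_r$, and $G=j_r^{-1}(H_r)$ once $r$ is at least the order of the equations of $G$. It is enough to show that $K_r=\GL_2(D_r)$ for all $r$. Indeed, $H_r$ then contains every commutator in $\GL_2(D_r)$, and hence contains $j_r(\SL_2(C))$.

An element $g+tg'\in H_1$ acts on $\mathfrak g$ by the affine map $X\mapsto g^{-1}Xg+g^{-1}g'$. Let $\mathcal A$ be the resulting algebraic group of affine maps. Its translations form a $G$-stable subspace of $\mathfrak g$. If this subspace were zero, the linear part would be a faithful irreducible representation of $\mathcal A$. Then $\mathcal A$ would be reductive, and by complete reducibility it would have a fixed point in $\mathfrak g$. Proposition~\ref{fixed} excludes this, so $\mathcal A$ contains all translations.

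It follows that $K_1$ contains $1+tY$ for every $Y\in\fgl_2(C)$. It also follows that $G$ is infinite modulo scalars. So the Lie algebra of the image of $H$ in $\mathrm{PGL}_2$ is a nonzero $G$-stable subspace of $\mathfrak g$, and therefore $K_0=\GL_2(C)$.

For $1\le i\le r$, let $\mathfrak k_i$ be the additive group of those $Y\in\fgl_2(C)$ for which $K_r$ has an element congruent to $1+t^iY$ modulo $t^{i+1}$. We have shown $\mathfrak k_1=\fgl_2(C)$. Taking commutators gives $\mathfrak k_{i+1}\supseteq[\mathfrak k_1,\mathfrak k_i]+C$, so every $\mathfrak k_i$ is $\fgl_2(C)$. Together with $K_0=\GL_2(C)$, this gives $K_r=\GL_2(D_r)$.
\end{proof}

\section{Examples}\label{examples-sec}

\subsection{The three unipotent radicals}
Take $\pm1\in\mathcal B$, let $u=x-1$, and let $f$ be one of $\rho_1$, $1$, $\rho_{-1}$. Put $b=u\sigma(u)\sigma(f)/f$ and $a=-\sigma(u)-b/u$. Then $u$ solves \eqref{riccati}, and the computation in \S\ref{reducible-sec} gives $G\simeq\Gamma(u;f)$. There are no monomial relations. By Remark~\ref{explicit}, the group is defined by $\xi=\delta\alpha/\alpha$ for $f=\rho_1$, by $\delta\xi=0$ for $f=1$, and by no equation for $f=\rho_{-1}$. The unipotent radicals are $\{0\}$, $C_0$ and $C$, respectively.

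\subsection{An imprimitive equation}\label{ex-imprimitive}
Let $s$ be either square root of $q$. As in \cite[\S9.2]{AZ}, take $a=-(q+s)x$ and $b=s(x^2-x)$. Comparing valuations at $0$ shows that \eqref{riccati} has no solution in $k_0$. The matrix
\[
P=\begin{pmatrix}-x&1\\x-x^2&x\end{pmatrix}
\]
satisfies $\sigma(P)A=sAP$, so $s\in E$, and
\[
\tr\bigl(PA^{-1}\delta(A)\bigr)=(s+1)x-\frac{x(2x-1)}{x-1}.
\]
In case (4) every $\xi_\gamma$ in \eqref{z} would vanish. Then $z\eta\in k$, and this trace would lie in $(s^{-1}\sigma-1)k$. That is impossible, because it has exactly one pole in $C^\times$. So $E=\{s\}$. Since $\Gamma(b)=\Gm$, we obtain $G=N_1$ for both choices of $s$.

In \cite[\S7]{AZ} one fixes a square root $q_2$ of $q$ and adjoins $r=x^{1/2}$, with $\sigma(r)=q_2r$. Over $k_0(r)$, the second iterate of our system stabilizes the lines spanned by $(1,x\pm r)^{T}$. It stabilizes no others, because the quotient $\frac{(r+1)(sr+1)}{(r-1)(sr-1)}$ of their multipliers has its zeros and poles in different $q^\ZZ$-orbits. For $s=-q_2$ the system itself interchanges the two lines, which places it under \cite[Prop.~7.7]{AZ}. That proposition asserts that $\det G$ is finite, whereas here $\det G=\Gm$. Theorem~\ref{main}(5) gives the correct group in this subcase.

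\end{document}
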